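# A Short Construction of Integral Canonical Models of Shimura Varieties of Preabelian Type

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a short proof of Vasiu's theorem that Shimura varieties of preabelian type have integral canonical models at hyperspecial level. It works for every odd prime. Smoothness is deduced from the Galois action on the Tate module at a single very general point.

**MSC 2020:** 11G18, 14G35, 14K10, 14L05.

**Key words:** Shimura varieties, integral models, $p$-divisible groups, displays, special points.

**Contents**

- §1. Introduction
- §2. Preliminaries
- §3. Extension properties of integral models
- §4. $p$-divisible groups with reductive monodromy
- §5. The basic result
- §6. The existence of integral canonical models
- References

## §1. Introduction

**1.0.** Let $(G,X)$ be a Shimura pair with reflex field $E$. Let $p$ be a prime at which $G$ is unramified, and let $H\subset G(\mathbb Q_p)$ be hyperspecial. We write $E_{(p)}$ for the normalization of $\mathbb Z_{(p)}$ in $E$, and similarly for other étale $\mathbb Q$-algebras.

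A flat $\mathbb Z_{(p)}$-scheme $Y$ with regular local rings is *healthy* if abelian schemes extend to $Y$ from every open subscheme that contains $Y_{\mathbb Q}$ and all points of codimension 1.

Let $O$ be $E_{(p)}$ or its localization at a prime $v\mid p$. Following Milne [Mi] and Vasiu [Va1], an *integral canonical model* of $\mathrm{Sh}_H(G,X)$ over $O$ is a faithfully flat model $\mathcal N$ to which the action of $G(\mathbb A_f^p)$ extends continuously, such that:

a) for sufficiently small compact open subgroups $K^p$, the schemes $\mathcal N/K^p$ are smooth of finite type over $O$, with finite étale transition morphisms;

b) for every healthy $O$-scheme $Y$, every $E$-morphism $Y_E\to\mathcal N_E$ extends uniquely to $Y\to\mathcal N$.

The pair $(G,X)$ is of *preabelian type* if it has the same adjoint pair as some pair of Hodge type.

**1.1. Theorem.** *Let $(G,X)$ be of preabelian type and let $p\ge3$. Then $\mathrm{Sh}_H(G,X)$ has an integral canonical model over $E_{(p)}$, and hence one at each $v\mid p$. The model is a pro-étale cover of a smooth quasi-projective scheme.*

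**1.2. Earlier proofs.** For $p\ge5$ this is the main theorem of [Va1] (Theorem 2 and 6.4.1). Some cases which are not of abelian type are deferred there to later papers.

Kisin [Ki2] treats the abelian type. His proof uses absolute Hodge cycles, the theorem of Blasius and Wintenberger, an extension theorem for torsors, and parallel transport over Faltings' deformation rings [Fa].

The most streamlined treatment of the whole preabelian case known to us is that of Madapusi and Youcis [MY], for $p\ge3$. It proves considerably more than 1.1, and it rests on the Gardner–Madapusi stacks of apertures from prismatic theory.

**1.3. The method.** We use none of the tools just listed, and no compactifications. From integral $p$-adic Hodge theory we need only the facts about $p$-divisible groups and Frobenius modules in 2.4 and 2.5. They involve no reductive group.

Let $\mathcal O$ be a completed local ring of the normalized model in the Hodge type case. We *embed* $\mathcal O$ in a discrete valuation ring $V$ with a large residue field. Over $V$, the monodromy gives the display a $G$-structure. On the closed fibre this structure is a Frobenius-invariant vector, so it is defined over a finite field. It therefore defines a formally smooth quotient of the original deformation ring. The equations of this quotient hold in $V$, and so they hold in $\mathcal O$ (see 4.4). Thus tensors at different points never have to be compared. An identity of traces shows that the quotient has the right dimension (see 5.2).

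We then go down to adjoint groups by finite quotients, and up to arbitrary groups by normalization.

**1.4. Sources of the ideas.** We have not found the arguments of 4.4 and 5.2 in the literature. The other steps are shortened forms of known ones.

- Normalizing the Siegel model goes back to [Mi] and [Va1].
- Lemma 3.2 is due to Faltings. Its two-dimensional case and the Weil restriction in 3.1 follow [Va1, 3.2.17 and 3.2.2]. Extension criteria at finite level like 3.3 occur in [BST] and [Ga].
- Lemma 4.2 is a matrix form of the deformation theory of [Fa], [BP] and [La3].
- Transporting tensors through Breuil–Kisin modules, as in 4.3, is Kisin's idea. The use of the affine quotient $GL_n/G$ comes from [CS]. See [Pa] for $G$-displays on integral models.
- Lemma 4.5 and the lift in 5.5 belong to the $\mu$-ordinary theory, cf. [Wo] and [SZ].
- The freeness argument in 6.1 is that of [Va1, 6.2.2 and 6.2.4.1] and [Ki2, 3.4].
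- Going up by means of special points is proposed in [Va1, 6.8] and developed in [Va2, 4.9] and [MY].

All these steps are proved below. No result of [Va1], [Va2] or [MY] is assumed. From [Ki2] we quote only two lemmas in characteristic 0, both variants of results of Deligne.

## §2. Preliminaries

**2.1. Notations and conventions.** We fix $p\ge3$ and a prime $\ell\ne p$. Let $\mathbb F=\overline{\mathbb F}_p$, $W=W(\mathbb F)$ and $L=W[1/p]$. All Frobenius lifts are denoted by $\sigma$.

We choose an isomorphism $\bar L\cong\mathbb C$. Every number field $F\subset\mathbb C$ unramified at $p$ then lies in $L$, and each prime of $F$ above $p$ arises from some such choice. This applies to $E$, as $G$ splits over $L$. For an $F_{(p)}$-scheme, the subscript $W$ denotes base change along $F_{(p)}\to W$.

We use freely the classical theorems of Serre–Tate, Tate, Néron–Ogg–Shafarevich and Lang, semistable reduction, and Zariski–Nagata purity. Over a normal noetherian base, homomorphisms of abelian schemes extend from dense open subschemes [FC, I.2.7]. Hence so do polarizations and prime-to-$p$ level structures.

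**2.2. Small levels.** A level $K=HK^p$ is *small* if the image of $K^p$ in $G_i(\mathbb Q_\ell)$ is torsion free for each $\mathbb Q$-simple factor $G_i$ of $G^{\rm ad}$. Such $K^p$ are cofinal and stable under conjugation.

A small $K$ maps into a product $\bar K=\prod\bar K_i$ of small levels of the $G_i$, and $\mathrm{Sh}_K(G,X)\to\mathrm{Sh}_{\bar K}(G^{\rm ad},X^{\rm ad})$ is finite étale. The full tower over the target is a $\bar K$-torsor. Let $\mathbb L$ be the $\mathbb Q_\ell$-local system attached to it by the adjoint representation. We also write $\mathbb L$ for its pull backs. It is compatible with Hecke translations and trivial on $\mathrm{Sh}_H(G,X)$.

We call a point $[h,g]$ *unramified special* if $h$ factors through a $\mathbb Q$-torus $T\subset G$ and its cocharacter $\mu_h$ is defined over $L$. For such a point and $\tau\in\mathrm{Gal}(\bar L/L)$, the reciprocity law [De2, 2.2] and local class field theory give
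$$\tau[h,g]=[h,t_\tau g].\tag{1}$$
Here $t_\tau$ is the norm of the value of $\mu_h$ at a local unit. So it lies in the maximal compact subgroup of $T(\mathbb Q_p)$, and it is functorial in $(T,h)$.

**2.3. Shimura varieties of Hodge type.**

a) Let $(G_i,X_i)$ be a simple factor of the adjoint of a pair of preabelian type which is unramified at $p$. Then it is the adjoint of a pair $(G',X')$ of Hodge type such that $G'$ is unramified at $p$ and the kernel of $G_i^{\rm sc}\to G'^{\rm der}$ is killed by 2. This is Deligne's construction [De2, 2.3.8 and 2.3.10], with the auxiliary CM extension taken unramified at $p$; see [Ki2, 3.4.13].

b) Let $(G,X)$ be of Hodge type, with symplectic representation $\Lambda_{\mathbb Q}$. We also write $G$ for the reductive $\mathbb Z_{(p)}$-model with $G(\mathbb Z_p)=H$. Let $C$ be the centre of the algebra $\mathrm{End}_G(\Lambda_{\mathbb Q})$. Choose a lattice $\Lambda_{\mathbb Z}$ on which the symplectic form is integral and whose localization $\Lambda_{(p)}$ is stable under $G$ and $C_{(p)}$. As $p$ is odd, $G\to GL(\Lambda_{(p)})$ is a closed immersion [PY, 1.3]. Its image contains the scalars. Put $\Lambda=\Lambda_{\mathbb Z}\otimes\mathbb Z_p$.

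Fix $N\ge3$ prime to $p$. For the pairs of Hodge type used in the construction, we only consider small $K$ which preserve $\Lambda_{\mathbb Z}\otimes\hat{\mathbb Z}$ and act trivially modulo $N$. These levels are neat.

Then $\mathrm{Sh}_K(G,X)$ carries a polarized abelian scheme $A$, and the monodromy on its Tate modules is through $K$. We get a finite morphism $\mathrm{Sh}_K(G,X)\to\mathcal A_{\mathbb Q}$. Here $\mathcal A$ is Mumford's quasi-projective moduli scheme over $\mathbb Z_{(p)}$ of abelian schemes with a level $N$ structure and a polarization of the given degree. This morphism lifts to a closed immersion into the generic fibre of a finite étale $\mathcal A$-scheme ([De1, 1.15], [Ki2, 2.1.2]).

**2.4. Displays.** Let $R$ be a complete noetherian local ring with maximal ideal $\mathfrak m$ and perfect residue field $k$ of characteristic $p$. Its Zink ring is
$$\mathbb W(R)=\varprojlim_j\big(W(k)\oplus\hat W(\mathfrak m/\mathfrak m^j)\big)\subset W(R),$$
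where $\hat W$ denotes Witt vectors with finitely many nonzero components. Let $I=\ker(\mathbb W(R)\to R)$, and let $\sigma_1:I\to\mathbb W(R)$ be the inverse of the Verschiebung.

Let $\Lambda=\mathbb Z_p^n$. Let $\mu$ be a cocharacter of $GL(\Lambda)$ over $W(k)$ with weights 1 and 0, and weight spaces $\Lambda^1$ and $\Lambda^0$. A matrix decomposes under $\mathrm{Ad}\,\mu$ as $h=h_{-1}+h_0+h_1$, where $h_{-1}$ maps $\Lambda^1$ to $\Lambda^0$.

Each $g\in GL_n(\mathbb W(R))$ defines a Dieudonné display $\mathcal P(g)=(M,Q,F,F_1)$, where
$$M=\Lambda\otimes\mathbb W(R),\qquad Q=(\Lambda^1\otimes\mathbb W(R))\oplus(\Lambda^0\otimes I),$$
$$F=g\circ\sigma\circ\mu(p),\qquad F_1=g\circ(\sigma\oplus\sigma_1).$$
Every Dieudonné display has this form for some $\mu$. A morphism $\mathcal P(g')\to\mathcal P(g)$ is a matrix $h$ with $h_{-1}\equiv0\bmod I$ and
$$hg'=g\,\theta(h),\qquad\text{where }\ \theta(h)=\sigma_1(h_{-1})+\sigma(h_0)+p\,\sigma(h_1).\tag{2}$$

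We use two facts.

a) The $p$-divisible groups over $R$ are equivalent to the Dieudonné displays, compatibly with base change. The Lie algebra is $M/Q$, and $(M,F)$ is the value of the covariant Dieudonné crystal ([Zi], [La1, Theorems A and B]).

b) The universal deformation ring of a $p$-divisible group over $k$ is a power series ring over $W(k)$ in $\mathrm{rk}\,\Lambda^1\cdot\mathrm{rk}\,\Lambda^0$ variables [Il, 4.8].

**2.5. Breuil–Kisin modules.** Let $V$ be a complete discrete valuation ring of characteristic 0 with residue field $k$. Write $V=\mathfrak S/e\mathfrak S$, where $\mathfrak S=W(k)[[u]]$, $\sigma(u)=u^p$ and $e(0)=p$. Let $\mathcal O_{\mathcal E}$ be the $p$-adic completion of $\mathfrak S[1/u]$, and $\mathcal O^{\rm nr}$ the completion of its maximal unramified extension. The Galois group $\mathrm{Gal}_\infty$ of this extension is identified with a closed subgroup of the absolute Galois group of $V[1/p]$.

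A $p$-divisible group $\mathcal D$ of height $n$ over $V$ has a functorial Breuil–Kisin module. In a basis, it is given by a matrix $B\in M_n(\mathfrak S)$ whose cokernel is a free $V$-module. A change of basis replaces $B$ by $\sigma(h)^{-1}Bh$.

a) As a $\mathrm{Gal}_\infty$-module, $T_p\mathcal D=\{x\in(\mathcal O^{\rm nr})^n:\sigma(x)=Bx\}$, and a $\mathbb Z_p$-basis of it is a basis of $(\mathcal O^{\rm nr})^n$ ([La2], with [Fo, A.1.2 and B.1.8]).

b) Put $M=\mathfrak S^n$, $Q=BM$, $F_1=\sigma\circ B^{-1}$ and $F(x)=F_1(ex)$. The display of $\mathcal D$ is obtained by extending scalars along a $\sigma$-equivariant lift $\varkappa:\mathfrak S\to\mathbb W(V)$ of $\mathfrak S\to V$, and multiplying $F_1$ by the unit $\sigma_1(\varkappa(e))$ ([La1], [La2]).

c) If $B'\in GL_r(\mathfrak S[1/e])$ and $y\in\mathcal O_{\mathcal E}^r$ satisfy $\sigma(y)=B'y$, then $y\in\mathfrak S^r$ ([Ki1, 2.1.12], [BS, Theorem 7.2]).

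## §3. Extension properties of integral models

**3.1. Test schemes.** A *test scheme* is a $\mathbb Z_{(p)}$-scheme $Y$ which is healthy, or smooth of finite type. Spectra of discrete valuation rings of mixed characteristic are test schemes.

Consider a morphism from $Y_{\mathbb Q}$ to a separated $\mathbb Z_{(p)}$-scheme of finite type. By flatness it has at most one extension to $Y$. So, by spreading out and descent, the existence of an extension can be checked on local rings and after a faithfully flat quasi-compact base change. The locus where it exists is open.

*A finite étale cover $q:Y'\to Y$ of a test scheme is a test scheme.* Only the healthy case needs an argument. Let $A$ be an abelian scheme over an open subscheme of $Y'$ as in 1.0. We can shrink this subscheme to $q^{-1}(U)$, with $U\subset Y$ of the same kind. The Weil restriction of $A$ to $U$ extends to an abelian scheme $A'$ over $Y$. Over $q^{-1}(U)$, $A$ is the image of an idempotent of $q^*A'$. This idempotent extends to $Y'$, and its image extends $A$.

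**3.2. Lemma (Faltings).** *Let $Y$ be a test scheme and $U$ an open subscheme containing $Y_{\mathbb Q}$ and all points of codimension 1. Then every morphism $f:U\to\mathcal A$ extends to $Y$.*

*Proof.* For healthy $Y$ this follows from the definition and 2.1. For smooth $Y$ we can replace $Y$ by $\mathrm{Spec}\,W[[t_1,\dots,t_r]]$.

By purity, the $\ell$-power torsion of the abelian scheme $A$ over $U$ is constant. So the closure $Z\subset Y\times\mathcal A$ of the graph of $f$ is proper over $Y$, by the Néron–Ogg–Shafarevich criterion. As $Y$ is normal, it suffices to show that the closed fibre of $Z$ is finite.

Let first $r=1$. Vector bundles on the punctured spectrum extend uniquely to $Y$, so the $A[p^j]$ extend to finite flat group schemes over $Y$. Over $t_1=0$ they agree with the torsion of the good reduction of $A|_{t_1=0}$. This is Raynaud's uniqueness theorem [Ra, 3.3.3 and 3.3.6], which applies as $1<p-1$. By Nakayama's lemma they therefore form a $p$-divisible group $\mathcal D$ over $Y$.

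By Tate's theorem, on the normalization of $Z$ the pull back of $\mathcal D$ is the $p$-divisible group of the universal abelian scheme. The latter is thus constant along the closed fibre. By the Serre–Tate theorem, this fibre has finite image in $\mathcal A_{\mathbb F}$, so it is finite.

Now let $r$ be arbitrary. As $Z$ is flat over $W$, a closed point $z$ of its closed fibre lifts to a point over a discrete valuation ring $V=W[\varpi]$ finite over $W$, with uniformizer $\varpi$. The map $W[[t_1,\dots,t_r]]\to V$ factors through $W[[u]]$, with $u\mapsto\varpi$ and each $t_i$ mapped into $uW[[u]]$.

The pull back of $f$ to $W[[u]][1/p]$ extends in codimension 1 by the Néron–Ogg–Shafarevich criterion. It then extends to $W[[u]]$ by the case $r=1$. Setting $u=0$, we see that $z$ is the reduction of $f(0,\dots,0)$. So the closed fibre is one point. ∎

**3.3. Definition.** Let $S$ be a smooth $\mathbb Q$-scheme with a $\mathbb Q_\ell$-local system $\mathbb L$. A smooth quasi-projective $\mathbb Z_{(p)}$-model $\mathcal N$ of $S$ is *good* if the following holds for all test schemes $Y$:

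(∗) A morphism $f:Y_{\mathbb Q}\to S$ extends to $Y\to\mathcal N$ if and only if the inertia group at each generic point of $Y_{\mathbb F_p}$ acts on $f^*\mathbb L$ through a finite group.

Good models are themselves test schemes. So a morphism between their generic fibres which respects $\mathbb L$ extends to them. In particular they are unique. Unions of components of good models are good. So are disjoint unions, and products with the sum of the local systems.

**3.4. Lemma.** *Let $\mathcal N'\to\mathcal N$ be a finite étale surjection of smooth quasi-projective $\mathbb Z_{(p)}$-schemes, and pull $\mathbb L$ back from $\mathcal N_{\mathbb Q}$ to $\mathcal N'_{\mathbb Q}$. Then $\mathcal N$ is good if and only if $\mathcal N'$ is.*

*Proof.* If $\mathcal N$ is good then so is $\mathcal N'$, because test schemes are normal.

Suppose $\mathcal N'$ is good. For a discrete valuation ring, neither side of (∗) is affected by a finite extension of the fraction field. So (∗) holds for $\mathcal N$ and such rings. This gives the "only if" part in general.

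It also shows that an $f$ with finite inertia extends in codimension 1. By purity, the normalization $Y'$ of $Y$ in the pull back of $\mathcal N'_{\mathbb Q}$ is then finite étale over each local ring of $Y$, and hence over $Y$. By 3.1 it is a test scheme. We obtain $Y'\to\mathcal N'\to\mathcal N$, and this descends to $Y$. ∎

## §4. $p$-divisible groups with reductive monodromy

**4.1. Displays with $G$-structure.** In this section $G\subset GL(\Lambda)$ is any reductive closed subgroup scheme over $\mathbb Z_p$ containing the scalars. Its Lie algebra is $\mathfrak g$. Fix a maximal torus $T$ and a Borel subgroup containing it, both over $\mathbb Z_p$. Residue fields are taken large enough to split $T$.

Let $\mu\in X_*(T)$ be dominant, with weights 0 and 1 on $\Lambda$. The stabilizer $P_\mu\subset G$ of $\Lambda^1$ is parabolic, and $G/P_\mu$ is closed in the Grassmannian. The opposite unipotent radical is $1+\mathfrak g_{-1}$. Choose a basis $\xi_1,\dots,\xi_{d(\mu)}$ of $\mathfrak g_{-1}$. For $a_i\in\mathfrak m$, with Teichmüller lifts $[a_i]$, put
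$$\mathbf u(a)=1+\sum_i[a_i]\xi_i\in G(\mathbb W(R)).$$

Let $\mathcal H(R)\subset G(\mathbb W(R))$ be the inverse image of $P_\mu(R)$. By the open cell decomposition, its elements are the products $(1+\xi)h$ with $\xi\in\mathfrak g_{-1}\otimes I$ and $h\in P_\mu(\mathbb W(R))$. In particular $\mathcal H(R)\to\mathcal H(R/\mathfrak m^j)$ is surjective.

The map $\theta$ is multiplicative and sends $\mathcal H(R)$ into $G(\mathbb W(R))$. Indeed $\theta(1+\xi)\in1+\sigma(\mathfrak g_{-1})$. Moreover $h_0+th_1$ lies in $G$ for all $t$, since it equals $\mu(t)h\mu(t)^{-1}$ for invertible $t$. So $\mathcal H(R)$ acts on $G(\mathbb W(R))$ by $g\mapsto h^{-1}g\theta(h)$. By (2), this amounts to changing the basis of $\mathcal P(g)$.

Let $g_0\in G(W(k))$. A *$G$-deformation* of $\mathcal P(g_0)$ is a deformation isomorphic to $\mathcal P(g)$ for a lift $g\in G(\mathbb W(R))$ of $g_0$. This notion is unaffected by changes of basis in $\mathcal H(k)$.

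**4.2. Lemma.** *Every $G$-deformation of $\mathcal P(g_0)$ is isomorphic, as a deformation, to $\mathcal P(\mathbf u(a)g_0)$ for some $a_i\in\mathfrak m$.*

*Proof.* Suppose $g\equiv\mathbf u(a)g_0$ modulo $\mathfrak m^j$, with $j\ge1$. We obtain the same congruence modulo $\mathfrak m^{j+1}$ by changing $a$ and the basis, without changing either modulo $\mathfrak m^j$. The lemma then follows by passing to the limit. As elements of $\mathcal H$ lift, we can assume $\mathfrak m^{j+1}=0$.

Put $J=\hat W(\mathfrak m^j)$. Addition in $J$ is componentwise, $\hat W(\mathfrak m)J=0$, and $\sigma(J)=0$. Let $J_r\subset J$ be the $W(k)$-submodule of vectors whose components of index $\ge r$ vanish. Then $g=(1+\zeta)\mathbf u(a)g_0$ with $\zeta\in\mathfrak g\otimes J_r$ for some $r$.

If $r\ge1$, write $\zeta=\sum[a_i']\xi_i+\eta$, with $a'_i\in\mathfrak m^j$ and $\eta_{-1}\equiv0\bmod I$. Then $h=1+\eta\in\mathcal H(R)$, and
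$$h^{-1}g\,\theta(h)=\big(1+\mathrm{Ad}(g_0)\sigma_1(\eta_{-1})\big)\,\mathbf u(a+a')\,g_0 .$$
As $\sigma_1$ shifts components, the new error term lies in $\mathfrak g\otimes J_{r-1}$. After $r$ such steps it is zero. ∎

**4.2.1.** Extend the $\xi_i$ to a basis $\xi_1,\dots,\xi_m$ of $\mathrm{Hom}(\Lambda^1,\Lambda^0)$. Consider the deformation $\mathcal P\big((1+\sum_{i\le m}[t_i]\xi_i)g_0\big)$ over $W(k)[[t_1,\dots,t_m]]$. By 4.2 for $GL(\Lambda)$, it induces the universal deformation. So its classifying map has a left inverse, and is an isomorphism by 2.4 b).

Thus this deformation is universal. By 4.2 for $G$, *the $G$-deformations are exactly those for which $t_i=0$ for all $i>d(\mu)$.*

**4.3. Proposition.** *Let $V$ and $\mathcal D$ be as in 2.5, with $T_p\mathcal D=\Lambda$ and Galois action through $G(\mathbb Z_p)$. After a finite unramified extension of $V$, the display of $\mathcal D$ is $\mathcal P(g)$ for some $\mu$ as in 4.1 and some $g\in G(\mathbb W(V))$. If an endomorphism of $\mathcal D$ acts on $\Lambda$ by a matrix $z$ commuting with $G$, then it acts on $\mathcal P(g)$ by $z$.*

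*Proof.* The quotient $\Omega=GL(\Lambda)/G$ is affine of finite type over $\mathbb Z_p$ [Al, 9.4.1 and 9.7.7]. So it has an equivariant closed immersion into a representation $\Xi$ of $GL(\Lambda)$ which is free of finite rank. Let $s\in\Xi$ be the base point. Its stabilizer is $G$.

By 2.5 a), the basis of $\Lambda$ gives a matrix $\Phi\in GL_n(\mathcal O^{\rm nr})$ with $\sigma(\Phi)=B\Phi$. The group $\mathrm{Gal}_\infty$ multiplies $\Phi$ on the right by elements of $G(\mathbb Z_p)$. Hence $y=\Phi s$ lies in $\Xi\otimes\mathcal O_{\mathcal E}$, and $\sigma(y)=By$. By 2.5 c), $y\in\Xi\otimes\mathfrak S$. Since $\Omega$ is closed in $\Xi$, we get $y\in\Omega(\mathfrak S)$.

The map $GL(\Lambda)\to\Omega$ is smooth and surjective. After enlarging $k$ and changing the basis, we can therefore assume $y=s$. Then $\Phi\in G(\mathcal O^{\rm nr})$ and $B\in G(\mathfrak S[1/e])$. An endomorphism as in the statement has matrix $\Phi z\Phi^{-1}=z$, and later changes of basis within $G$ do not alter this.

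We apply the Cartan decomposition over the completion of $\mathfrak S_{(e)}$. It places $B$ in the double coset of $\delta=e\,\mu(e)^{-1}$ for a dominant $\mu$. The weights of $\mu$ are 0 and 1, because $e$ kills the cokernel of $B$.

The image of $B$ modulo $e$ is a direct summand of $V^n$ whose generic fibre is a point of $G/P_\mu$. So it is a $V$-point of $G/P_\mu$, and equals $h_1\Lambda^1$ for some $h_1\in G(\mathfrak S)$. Then $B\mathfrak S^n=h_1\delta\mathfrak S^n$, that is,
$$B=h_1\delta h_2,\qquad h_2\in GL_n(\mathfrak S)\cap G(\mathfrak S[1/e])=G(\mathfrak S).$$

In the basis $h_1$ of $M$ we have $Q=\delta M$ and $F_1=g_1\circ\sigma\circ\delta^{-1}$, where $g_1=h_1^{-1}\sigma(h_2)^{-1}$. By 2.5 b) we can take $g=\varkappa(g_1)\cdot(\sigma\mu)\big(\sigma_1(\varkappa(e))\big)$. ∎

**4.4. Theorem.** *Let $\mathcal O$ be a complete noetherian normal local domain of characteristic 0, with finite residue field of characteristic $p$. Let $\mathcal D$ be a $p$-divisible group over $\mathcal O$ with $T_p\mathcal D=\Lambda$ and Galois action through $G(\mathbb Z_p)$. After a finite étale local extension of $\mathcal O$, with residue field $k_0$, the display of $\mathcal D$ is a $G$-deformation of $\mathcal P(g_0)$ for some $\mu$ and some $g_0\in G(W(k_0))$. For $z$ as in 4.3, we have $\mathrm{tr}(z\mid\mathrm{Lie}\,\mathcal D)=\mathrm{tr}(z\mid\Lambda^0)$.*

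*Proof.* **Step A. A very general point.** Let $\mathbb F_q$ be the residue field. The ring $\mathcal O$ is finite over a subring $W(\mathbb F_q)[[x_1,\dots,x_r]]$. Let $k_1$ be the perfect closure of the rational function field $\mathbb F_q(w_1,\dots,w_r)$, and map the subring to $W(k_1)$ by $x_i\mapsto p[w_i]$.

This map is injective: the terms of least valuation of a nonzero series give a nonzero polynomial in the $w_i$. It therefore extends to a local embedding $\mathcal O\hookrightarrow V$, where $V$ is a discrete valuation ring finite over $W(k_1)$. We apply 4.3 to $\mathcal D_V$, enlarging $V$ as needed. This gives $\mu$ and $g$, and proves the assertion on traces.

Let $k$ be the residue field of $V$. It is finite over $k_1$, so $k_0=k\cap\mathbb F$ is finite. Replace $\mathcal O$ by $\mathcal O\otimes_{W(\mathbb F_q)}W(k_0)$. This is a normal local domain finite over the old one, so it still embeds in $V$.

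**Step B. Descent of the closed fibre.** Let $(W(k_0)^n,b_0\sigma)$ be the Dieudonné module of $\mathcal D_{k_0}$. Let $g_0\in G(W(k))$ be the reduction of $g$. The identification of $\mathcal P(g_0)$ with the display of $\mathcal D_k$ is a matrix $\iota\in GL_n(W(k))$ such that
$$b_0\,\sigma(\iota)=\iota\,g_0\,(\sigma\mu)(p).$$
So $y=\iota s$ satisfies the linear equation $b_0\sigma(y)=y$.

By the Dieudonné–Manin classification, an isocrystal over $\mathbb F$ acquires no new Frobenius-invariant vectors over $\bar k$. Hence the coordinates of $y$ lie in $W(k)\cap L=W(k_0)$. By Lang's theorem and smoothness, $y=\iota_0s$ with $\iota_0\in GL_n(W(k_0))$. Thus $\iota=\iota_0c$ with $c\in G(W(k))$.

The Hodge filtration $\iota\Lambda^1\bmod p$ is defined over $k_0$. So $c\Lambda^1\bmod p$ is a $k_0$-point of $G/P_\mu$. Multiplying $\iota_0$ on the right by an element of $G(W(k_0))$, we arrange that $c\in\mathcal H(k)$. Now we change the basis of $\mathcal P(g)$ by a lift of $c^{-1}$ to $\mathcal H(V)$. Then $\iota=\iota_0$, and $g_0\in G(W(k_0))$.

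**Step C. Conclusion.** By 4.2.1, $\mathcal D$ is classified by a map $W(k_0)[[t_1,\dots,t_m]]\to\mathcal O$. Its composite with $\mathcal O\to V$ classifies the $G$-deformation $\mathcal P(g)$. By 4.2.1 over $k$, the $t_i$ with $i>d(\mu)$ vanish in $V$. As $\mathcal O\subset V$, they vanish in $\mathcal O$. ∎

The next lemma is needed only to produce special points. The trace form of $\Lambda$ gives a scalar product on $X_*(T)_{\mathbb Q}$, invariant under $\sigma$ and the Weyl group. For $b\in G(L)$, let $\nu_b$ be the dominant Newton cocharacter [Ko, §4]. Then $\|\nu_b\|^2$ is the sum of the squares of the slopes of $b\sigma$ on $\Lambda\otimes L$.

Put $\lambda=\sigma\mu$, and let $\bar\mu$ be the average of the $\sigma^i\mu$. These are all dominant. So a root orthogonal to $\bar\mu$ is orthogonal to each of them, and *they are central in the centralizer of $\bar\mu$ in $G$.*

**4.5. Lemma.** *Let $b\in G(W)\lambda(p)G(W)$ satisfy $\|\nu_b\|\ge\|\bar\mu\|$. Then $h^{-1}b\,\sigma(h)=\lambda(p)$ for some $h\in G(W)$.*

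*Proof.* The cocharacter $\nu=\nu_b$ is $\sigma$-invariant. Let $P=U_\nu Z_\nu$ be the standard parabolic subgroup whose Levi factor $Z_\nu$ is the centralizer of $\nu$. Some $\sigma$-conjugate of $b$ has Newton homomorphism exactly $\nu$, and so lies in $Z_\nu(L)$. Since $G(L)=G(W)P(L)$, we can assume that $b$ lies in $P(L)$ and is $\sigma$-conjugate to that element under $P(L)$.

The Bruhat decomposition modulo $p$ gives $b=c\,\lambda'(p)\,c'$. Here $c\in G(W)$, $\lambda'$ is a Weyl conjugate of $\lambda$, and $c'$ is a $W$-point of the unipotent radical of the Borel subgroup. Necessarily $c\in P(W)$.

A positive multiple of $(\nu,\cdot)$ is a character of $P$ defined over $\mathbb Z_p$. The valuation of its value at $b$ gives $(\nu,\nu)=(\nu,\lambda')$. Hence
$$\|\bar\mu\|^2\le\|\nu\|^2=(\nu,\lambda')\le(\nu,\lambda)=(\nu,\bar\mu).$$
This forces $\nu=\bar\mu$ and $(\bar\mu,\lambda')=(\bar\mu,\lambda)$. We have $(\sigma^i\lambda,\lambda')\le(\sigma^i\lambda,\lambda)$ for all $i$, so all these are equalities. For $i=0$ we get $\lambda'=\lambda$. Thus $b\in P(W)\lambda(p)$.

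As $\lambda$ is central in $Z_\nu$, Lang's theorem for $Z_\nu(W)$ reduces us to $b=c\lambda(p)$ with $c\in U_\nu(W)$. The endomorphism $\theta(x)=\lambda(p)\sigma(x)\lambda(p)^{-1}$ of $U_\nu(W)$ is topologically nilpotent. We take $h=c\,\theta(c)\,\theta^2(c)\cdots$. ∎

## §5. The basic result

**5.1. Theorem.** *Let $(G,X)$ and $K$ be as in 2.3 b), with $G^{\rm ad}$ simple over $\mathbb Q$. Let $\mathcal N_K$ be the normalization of $\mathcal A$ in $\mathrm{Sh}_K(G,X)$.*

*a) The model $\mathcal N_K$ is good, and the transition morphisms $\mathcal N_{K'}\to\mathcal N_K$ are finite étale.*

*b) Every connected component of the special fibre of $\mathcal N_{K,W}$ contains the reduction of an unramified special point in $\mathcal N_{K,W}(W)$.*

The proof occupies 5.2 to 5.5. The scheme $\mathcal N_K$ is finite over $\mathcal A$, and so quasi-projective. Let $\mathcal O$ be its completed local ring at a closed point $x$ of characteristic $p$. It has dimension $d+1$, where $d=\dim X$. We apply 4.4 to $A[p^\infty]$ over $\mathcal O$, enlarging the residue field to $k_0$. This gives $\mu$ and $g_0$.

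**5.2. Step 1. The equality $d(\mu)=d$.** Embed $\mathcal O$ in $\mathbb C$ over $E_{(p)}$. We get a complex point $[h,g]$. Let $\Pi\in\mathfrak g_{\mathbb C}$ be the projector onto $\Lambda^0$ defined by $\mu$. Let $\Pi'\in\mathfrak g_{\mathbb C}$ be the projector onto $\mathrm{Lie}\,A_{\mathbb C}$ defined by $h$.

Let $\mathfrak z$ be the centre of $\mathfrak g_{\mathbb Q}$. An element $z\in\mathfrak z\cap\mathrm{End}(\Lambda_{\mathbb Z})$ gives an endomorphism of $A_{\mathbb C}$. It commutes with the monodromy, so it is defined over $\mathcal O$. By 4.4,
$$\mathrm{tr}(z\Pi)=\mathrm{tr}(z\Pi')\qquad\text{for all }z\in\mathfrak z.$$
The trace form is nondegenerate on $\mathfrak z$, and $\mathfrak z$ is orthogonal to $\mathfrak g^{\rm der}$. So $\Pi$ and $\Pi'$ have the same central component. Taking $z=1$ gives $\mathrm{tr}(\Pi^2)=\mathrm{tr}(\Pi'^2)$. Hence the trace form takes the same value on their components in $\mathfrak g^{\rm der}_{\mathbb C}$.

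On each simple factor of $\mathfrak g^{\rm der}_{\bar{\mathbb Q}}$, the trace form is a positive rational multiple of the Killing form, as one sees on a coroot. The Galois group permutes these factors transitively, so the multiple is the same for all of them. Therefore
$$2d(\mu)=\mathrm{tr}\big((\mathrm{ad}\,\Pi)^2\big)=\mathrm{tr}\big((\mathrm{ad}\,\Pi')^2\big)=2d.$$

**5.3. Step 2. Proof of a).** We use the closed immersion of 2.3 b), the Serre–Tate theorem, and the fact that normalization commutes with completion for excellent rings. They show that $\mathcal O$ is the normalization of the image in it of the deformation ring $W(k_0)[[t_1,\dots,t_m]]$.

By 4.4 and 5.2, this image is a quotient of $W(k_0)[[t_1,\dots,t_d]]$. It has dimension $d+1$. Hence
$$\mathcal O=W(k_0)[[t_1,\dots,t_d]],\tag{3}$$
and $\mathcal O$ classifies exactly the $G$-deformations of $\mathcal P(g_0)$.

So $\mathcal N_K$ is smooth and $\mathcal N_K\to\mathcal A$ is unramified. The transition morphisms are then finite and unramified between smooth schemes of the same dimension, and so étale.

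It remains to check (∗). The local system $\mathbb L$ lies in $\mathrm{End}(V_\ell A)$, so it is unramified on $\mathcal N_K$. Conversely, let $f:Y_{\mathbb Q}\to\mathrm{Sh}_K(G,X)$ have finite inertia on $\mathbb L$. An open subgroup of each inertia group acts on $V_\ell A$ through the centre of $G$, hence by semisimple elements. By semistable reduction, an open subgroup acts unipotently.

So $A$ has potentially good reduction at the generic points of $Y_{\mathbb F_p}$. The morphism to $\mathcal A$ then extends in codimension 1 by 3.1, and to $Y$ by 3.2. It lifts to $\mathcal N_K$ because $Y$ is normal.

**5.4. Step 3. A general point of the special fibre.** We now work over $W$. Fix a component of the special fibre, and choose $x$ in a nonempty open subset of it on which the Newton polygon of $A$ is constant. Put $b=g_0\lambda(p)$.

The element $g_0$ is a product of two $W$-points of the big cell, hence a product of elements of $T(W)$ and of root groups. Multiplying the root coordinates by $1-t$, we get $g(t)\in G(W[t])$ with $g(0)=g_0$ and $g(1)\in T(W)$. Consider the $F$-crystal $g([t])\lambda(p)\sigma$ over the perfection of $\mathbb F[t]$.

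The display $\mathcal P(g([t]))$ over $\mathbb F[[t]]$ is a $G$-deformation. By (3), it comes from an $\mathbb F[[t]]$-point of $\mathcal N_K$ through $x$. So the generic Newton polygon of our crystal is that of $b$. At $t=1$ the Newton cocharacter is $\bar\mu$.

Under specialization, Newton polygons rise and keep their end points [Ka, 2.3.1]. So the sum of the squares of the slopes can only decrease. Hence $\|\nu_b\|\ge\|\bar\mu\|$.

By 4.5, a change of basis $h\in G(W)$ gives $b=\lambda(p)$. Being an isomorphism of Dieudonné modules, $h$ preserves the Hodge filtration, and so lies in $\mathcal H(\mathbb F)$. We can thus assume $g_0=1$. The completed local ring is $W[[t_1,\dots,t_d]]$, with display $\mathcal P(\mathbf u(t))$. Let $\tilde x$ be the $W$-point $t=0$.

**5.5. Step 4. Proof of b).** Let $r=[k_0:\mathbb F_p]$. The linear operator $F^r$ on the Dieudonné module over $k_0$ comes from an endomorphism $\pi$ of $A_x$. Its matrix lies in $G(L)$, because the original $g_0$ was in $G(W(k_0))$.

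The endomorphism $\pi$ preserves the slope decomposition, which is the grading by $\bar\mu$. On the part of slope $\alpha$, its eigenvalues have valuation $r\alpha$. So $\pi$ centralizes $\bar\mu$, and therefore $\mu$ and $\lambda$. As it commutes with $\lambda(p)\sigma$, its entries lie in $\mathbb Z_p$. Thus $\theta(\pi)=\pi$, and $\pi$ is an endomorphism of $\mathcal P(1)$ over $W$. By the Serre–Tate theorem it lifts to $A_{\tilde x}$.

**Claim.** *The endomorphism $\pi$ does not deform along any nonzero tangent vector of $\mathcal N_{K,W}$ at $\tilde x$.*

Consider a tangent vector $t_i\mapsto a_i\epsilon$, where $a_i\in W$ and $\epsilon^2=0$. Put $\xi=\sum a_i\xi_i$. The kernel of $\mathbb W(W[\epsilon])\to\mathbb W(W)$ has square zero and consists of the Witt vectors $(c_0\epsilon,c_1\epsilon,\dots)$ with $c_j\to0$. On it, addition is componentwise, $\sigma_1$ is the shift, and $\sigma$ is $p$ times the shift.

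Let $\pi+\zeta$ be a lift of $\pi$. We view $\zeta$ as a sequence of matrices $\zeta^{(j)}$ over $W$ tending to 0. Equation (2) reads
$$\zeta-\theta(\zeta)=([\xi,\pi],0,0,\dots).$$
The component $\theta(\zeta)^{(j)}$ is at least as divisible by $p$ as $\zeta^{(j+1)}$. So $\zeta^{(j)}=0$ for $j\ge1$, and $\zeta^{(0)}=[\xi,\pi]$. This bracket has weight $-1$, while $\zeta_{-1}\equiv0\bmod I$. Hence $[\xi,\pi]=0$.

Then $\xi$ preserves the slope decomposition. So it is centralized by $\bar\mu$, and therefore by $\mu$. As $\xi\in\mathfrak g_{-1}$, we get $\xi=0$. This proves the Claim.

The obstruction to deforming $\pi$ is a linear map between free $W$-modules, compatible with base change. So the Claim also holds over $\mathbb C$.

Write $\tilde x_{\mathbb C}=[h,g]$, and let $G_h\subset G$ be the Mumford–Tate group of $h$. Along the orbit $G_h(\mathbb R)^+h\subset X$, $\pi$ remains an endomorphism. By the Claim, this orbit is a point. So $h$ is central in $G_h$, and $G_h$ is a torus.

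This torus lies in the unit group of the centre $C'$ of $\mathrm{End}(A_{\tilde x,\mathbb C})\otimes\mathbb Q$. All these endomorphisms are defined over $L$, because $\mathrm{Gal}(\bar L/L)$ acts trivially on $V_\ell A_{\tilde x}$. The cocharacter $\mu_h$ is determined by the annihilator of $\mathrm{Lie}\,A_{\tilde x,L}$ in $C'\otimes L$. So it is defined over $L$. This proves 5.1. ∎

## §6. The existence of integral canonical models

**6.1. Going down to a simple adjoint group.** Let $(G,X)$ be adjoint, $\mathbb Q$-simple and of preabelian type, and let $K$ be small. Choose $(G',X')$ as in 2.3 a), with the hyperspecial subgroup $H'$ corresponding to $H$. We use the notations of 2.3 b) for it.

Fix a component $X^+$ of $X'$. Adjoint groups satisfy weak approximation [PR, Theorem 7.8]. So each component of $\mathrm{Sh}_K(G,X)_{\mathbb C}$ is the image of $X^+\times\{a\}$ for some $a\in G(\mathbb A_f^p)$. It equals $\Gamma\backslash X^+$, where $\Gamma=G(\mathbb Q)^+\cap aKa^{-1}$.

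Choose $K'=H'K'^p$ which is normalized by $aKa^{-1}$ and maps into it. By compactness, $K'^p$ can be taken arbitrarily small. Let $\Gamma'\subset G'(\mathbb Q)\cap K'$ be the stabilizer of $X^+$. Let $\mathcal M_a$ be the connected component of the model $\mathcal N_{K'}$ of 5.1 which contains $\Gamma'\backslash X^+$, and let $E_a\subset\mathbb C$ be its field of constants.

Abelian varieties with complex multiplication have potentially good reduction everywhere. So any special point shows that $\mathcal M_a\to\mathrm{Spec}\,E_{a,(p)}$ is surjective. As $\mathcal M_a$ is smooth over $\mathbb Z_{(p)}$, the field $E_a$ is unramified at $p$.

**6.1.1. Proposition.** *The variety $\mathrm{Sh}_K(G,X)$ has a good model. As $a$ runs through representatives of the components, $\coprod_a\mathcal M_a$ is a finite étale cover of it.*

*Proof.* By conjugation, $\Gamma$ acts on $(G',X',K')$, and hence on its canonical model. This gives an $E_a$-linear action of the finite group $\Delta=\Gamma/\mathrm{im}(\Gamma')$ on the generic fibre of $\mathcal M_a$. It is free, with quotient $\Gamma\backslash X^+$. It respects $\mathbb L$, so it extends to $\mathcal M_a$ by 3.3. We show that it remains free.

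Suppose that $\gamma\in\Gamma$ fixes an $\mathbb F$-point $x$. Let $C^\times$ be the unit group scheme of $C_{(p)}$ over $\mathbb Z_{(p)}$. It contains the centre $Z$ of $G'$. The group $\tilde G=(G'\times C^\times)/Z$ acts on $\Lambda_{(p)}$ and is an extension of $G$ by $C^\times$. Since $\mathrm{Pic}(C_{(p)})=0$, the element $\gamma$ lifts to $\tilde\gamma\in\tilde G(\mathbb Z_{(p)})$.

The map $(h,y)\mapsto(\gamma h,\tilde\gamma y)$ on $X^+\times\Lambda_{(p)}$ defines a prime-to-$p$ quasi-isogeny $\phi:A\to\gamma^*A$ over $\Gamma'\backslash X^+$. Both $\phi$ and the action of $C$ are defined over a finite extension $F$ of $E_a$. They extend to $\mathcal M_a\otimes_{E_{a,(p)}}F_{(p)}$ by normality.

At a point above $x$ we obtain a unit $\phi_x$ of $\mathrm{End}(A_x)\otimes\mathbb Z_{(p)}$. Through the level structure it acts on $\Lambda_{\mathbb Q}\otimes\mathbb A_f^p$ as $k\tilde\gamma$, for some $k\in K'^p$.

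If $\gamma^j\in\mathrm{im}(\Gamma')$, then the $j$-fold iterate of $\phi$ is an element of $C$. So the image of $k\tilde\gamma$ in $G(\mathbb Q_\ell)$ has finite order. This image is trivial, because $aKa^{-1}$ is small. Hence $\phi_x$ acts on $V_\ell A_x$ as an element of $C\otimes\mathbb Q_\ell$.

As $\mathrm{End}(A_x)\otimes\mathbb Q_\ell$ acts faithfully on $V_\ell A_x$, the endomorphism $\phi_x$ is an element $c$ of $C$. It is a unit of $C_{(p)}$. Then $c^{-1}\tilde\gamma\in GL(\Lambda_{(p)})$ equals $k^{-1}$ away from $p$. So it lies in $G'(\mathbb Q)\cap K'$ and maps to $\gamma$. Thus $\gamma$ is trivial in $\Delta$.

By 3.4, the quotient $\mathcal M_a/\Delta$ is good. Let $E'$ be a Galois number field, unramified at $p$, which contains all the $E_a$. The disjoint union of these quotients, with scalars extended to $E'_{(p)}$, is a good model of $\mathrm{Sh}_K(G,X)\otimes_EE'$.

By 3.3, the group $\mathrm{Gal}(E'/E)$ acts on this model. The action is free, as it is free on $\mathrm{Spec}\,E'_{(p)}$. By 3.4, the quotient is the required model. ∎

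**6.2. Going up to an arbitrary group.** Let now $(G,X)$ be any pair of preabelian type, and let $K$ and $\bar K=\prod\bar K_i$ be as in 2.2. The variety $\mathrm{Sh}_{\bar K}(G^{\rm ad},X^{\rm ad})$ is open and closed in the product over $\mathbb Q$ of the varieties of the simple factors. By 6.1.1 and 3.3, it has a good model $\bar{\mathcal N}$. Let $\mathcal N_K$ be the normalization of $\bar{\mathcal N}$ in $\mathrm{Sh}_K(G,X)$.

**6.2.1. Proposition.** *The morphism $\mathcal N_K\to\bar{\mathcal N}$ is finite étale. Hence $\mathcal N_K$ is good.*

*Proof.* It suffices to prove étaleness over $W$, for every choice of $\bar L\cong\mathbb C$. Let $G'$, $K'$, $\Gamma'$, $X^+$ and $a$ now denote the products over the simple factors of the objects in 6.1. Let $\mathcal M$ be the product over $W$ of the corresponding schemes $\mathcal M_{a_i,W}$. The various $\mathcal M$ form a finite étale cover of $\bar{\mathcal N}_W$.

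Let $S\to\mathcal M_L$ be the pull back of $\mathrm{Sh}_K(G,X)_L$. By purity, it suffices to show that the normalization of $\mathcal M$ in $S$ is étale above one point of each component of the special fibre.

**Step A. For small enough $K'^p$, the geometric monodromy group of $S$ is a 2-group.** Let $K^{\rm sc}\subset G^{\rm sc}(\mathbb A_f)$ be the inverse image of $K$. The intersection $K''$ of the groups $kK^{\rm sc}k^{-1}$, for $k\in a\bar K$, is open and contains $G^{\rm sc}(\mathbb Z_p)$.

By 2.3 a), the squaring map of $G^{\rm sc}$ factors through a morphism of $\mathbb Z_{(p)}$-schemes $\rho:G'^{\rm der}\to G^{\rm sc}$. We take $K'^p$ so small that $\rho(K'\cap G'^{\rm der}(\mathbb A_f))\subset K''$.

We have $\Gamma'\subset G'^{\rm der}(\mathbb Q)$. Indeed, $G'^{\rm ab}$ is isogenous to the product of a split torus and a torus which is compact over $\mathbb R$, so its neat arithmetic subgroups are trivial.

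A point of $S$ above $h\in X^+$ has the form $[q^{-1}h,g]$, with $q\in G^{\rm ad}(\mathbb Q)$ and $qg^{\rm ad}\in a\bar K$. For $\gamma\in\Gamma'$, the monodromy of $\gamma^2$ sends it to $[\beta q^{-1}h,g]$, where $\beta=q^{-1}\rho(\gamma)q\in G^{\rm sc}(\mathbb Q)$. This is the same point, because $g^{-1}\beta g\in K^{\rm sc}$. So the monodromy group is killed by 2.

**Step B. The cover $S$ splits over special points.** Fix a component of the special fibre of $\mathcal M$. By 5.1 b), it contains the reduction $x$ of an unramified special point $\tilde x\in\mathcal M(W)$. By 5.1 a), $\tilde x$ lifts to an $L$-point of $\mathrm{Sh}_{H'}(G',X')$. So the image of $\tilde x$ in $\bar{\mathcal N}$ has an $L$-rational lift to $\mathrm{Sh}_{H^{\rm ad}}(G^{\rm ad},X^{\rm ad})$. Its other lifts are Hecke translates of this one, and are $L$-rational too.

Let $[h,g]\in\mathrm{Sh}_K(G,X)$ be a point of $S$ above $\tilde x$. It is special. The images of $\mu_h$ in $G^{\rm ad}$ and in the unramified torus $G^{\rm ab}$ are defined over $L$, so it is unramified special. Let $\tau\in\mathrm{Gal}(\bar L/L)$, and put $k=g_p^{-1}t_\tau g_p\in G(\mathbb Q_p)$, with $t_\tau$ as in (1).

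By the preceding paragraph, $\tau$ fixes $[h^{\rm ad},g^{\rm ad}]$ in
$$G^{\rm ad}(\mathbb Q)\backslash X^{\rm ad}\times G^{\rm ad}(\mathbb A_f)/H^{\rm ad}.$$
A rational element realizing this equality is trivial away from $p$, and so is trivial. Hence $k^{\rm ad}\in H^{\rm ad}$. Also $k^{\rm ab}\in G^{\rm ab}(\mathbb Z_p)$, since $k$ lies in a compact subgroup. The morphism $G\to G^{\rm ad}\times G^{\rm ab}$ is finite over $\mathbb Z_p$, so $k\in H$. Thus $\tau$ fixes $[h,g]$.

**Step C. Conclusion.** By Step B, the full monodromy group of $S$ equals the geometric one, and so has order prime to $p$. Let $R\cong W[[t_1,\dots,t_d]]$ be the completed local ring of $\mathcal M$ at $x$. By Abhyankar's lemma [SGA1, XIII.5.3], each component of $S$ over $R[1/p]$ is obtained by adjoining a root $p^{1/j}$. Since $S$ splits over the $L$-point $\tilde x$, we have $j=1$. So the normalization is étale above $x$. The last assertion follows from 3.4. ∎

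**6.3. Proof of Theorem 1.1.** Put $\mathcal N=\varprojlim\mathcal N_K$, the limit over the small levels. Each $\mathcal N_K$ is normal, hence an $E_{(p)}$-scheme, and it is smooth and quasi-projective.

For $K_1\subset K_2$ we can use the same $\bar K$ in 6.2. So $\mathcal N_{K_1}\to\mathcal N_{K_2}$ is finite étale. If $K_1$ is normal in $K_2$, this morphism is the quotient by $K_2/K_1$, because it is so generically and both schemes are normal. By 3.3, the Hecke translations extend to the $\mathcal N_K$. They define a continuous action of $G(\mathbb A_f^p)$ on $\mathcal N$ with $\mathcal N/K^p=\mathcal N_K$. This gives 1.0 a).

For each choice of $\bar L\cong\mathbb C$, the schemes $\mathcal M$ of 6.2.1 have nonempty special fibres, by 6.1. So the same holds for every component of $\bar{\mathcal N}_W$, and therefore of $\mathcal N_{K,W}$. Thus $\mathcal N$ is faithfully flat over $E_{(p)}$.

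Finally, let $Y$ be healthy and let $f:Y_{\mathbb Q}\to\mathrm{Sh}_H(G,X)$ be a morphism. Then $f^*\mathbb L$ is trivial. By (∗), $f$ extends uniquely at every small level, and so to a morphism $Y\to\mathcal N$. If $f$ is $E$-linear, the extension is $E_{(p)}$-linear by flatness. This gives 1.0 b) over $E_{(p)}$ and over each of its localizations. ∎
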